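\documentclass{article}
\usepackage{a4,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\sse}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\size}[1]{\lVert #1 \rVert}
\newcommand{\na}{\mathrm{N}_{\mathrm{a}}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\wn}{wn}
\DeclareMathOperator{\DP}{DP}

\begin{document}

\title{Autarkies and deficiency:\\ a short route to the lean kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We consider conjunctive normal forms over variables with arbitrary finite domains. Kullmann proved that for bounded maximal deficiency a maximal autarky, and with it the lean kernel, is computable in polynomial time. We give a short proof of this theorem, which assumes only the deficiency form of Hall's theorem and a polynomial-time algorithm for bipartite matching. It has two steps. A single exchange of matched clauses yields a satisfiability algorithm. And crossing out the variables of a minimally unsatisfiable subset preserves the autarkies while it \emph{lowers} the maximal deficiency. The second step accepts any satisfiability algorithm. In an additional section we supply a faster one, and obtain a maximal autarky in time $2^k$ times a polynomial for maximal deficiency $k$. This answers a question of Kullmann on fixed-parameter tractability.

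  \medskip\noindent
  \textbf{Keywords:} generalised clause-sets, non-boolean variables, autarkies, lean kernel, deficiency, matchings, minimal unsatisfiability, fixed-parameter tractability
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

An \emph{autarky} for a clause-set $F$ is a partial assignment which satisfies every clause it touches (\cite{MS85}). The clauses touched by no autarky form the \emph{lean kernel} of $F$. It is empty exactly when $F$ is satisfiable, so computing it is NP-hard. We study this task for the \emph{generalised clause-sets} of \cite{Ku11}, whose literals have the form ``$v \ne \ve$'' for a value $\ve$ from the finite domain of $v$.

\subsection{Deficiency and the lean kernel}

In the boolean case the \emph{deficiency} $\delta(F)$, introduced in \cite{FG03}, is the number of clauses minus the number of variables. The \emph{maximal deficiency} $\delta^*(F)$ is its maximum over all subsets of $F$. For bounded $\delta^*(F)$ the following is known.
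\begin{itemize}
\item For boolean clause-sets, satisfiability is decidable in polynomial time by \cite{Ku00} (using matroids) and by \cite{FKS02} (using matchings). The approach of \cite{Ku00} also yields the lean kernel, but no autarky.
\item In \cite{Sz04} boolean satisfiability is shown to be fixed-parameter tractable in $\delta^*(F)$. This is carried over to generalised clause-sets in \cite[Theorem 2.3.5]{Ku11}, by a translation to the boolean case.\footnote{Numbers in references to \cite{Ku11} are those of the report version.}
\item The central result of \cite{Ku11}, Theorem 1.10.3, finds a non-trivial autarky of a generalised multi-clause-set in polynomial time whenever there is one. It thereby finds a maximal autarky and the lean kernel.
\end{itemize}
The last result is our subject. The proof in \cite{Ku11} is the only one we know, and it has two main components. One is a repair theorem for assignments (Theorem 1.8.4), proved by relinking a matching along augmenting paths in a parameterised matching problem. The other is the theory of autarky systems and matching autarkies (Sections 1.4 and 1.9), which is needed to compute the matching lean kernel and an autarky realising it.

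\subsection{The two steps of the proof}

For the repair theorem we fix one maximum matching, flip variables greedily, and then exchange all unsuitable pairs of the matching at once. No augmenting path is followed. The statement is due to \cite{FKS02} for boolean variables and to \cite{Ku11} in general. The clauses used in the exchange are those with only one true literal, a familiar tool (they are the ``critical clauses'' of \cite{PPZ99}).

The second component is not needed. We use instead the loop from \cite{Ku01}, algorithm $\mathcal{A}_0$ in \cite{KM15}, which crosses out the variables of a refutation until the rest is satisfiable. In \cite[Section 1.10]{Ku11} and in \cite[Section 1]{KM15} this loop is set aside, because crossing out variables can increase the maximal deficiency. Our observation is that for the variables of a minimally unsatisfiable subset the maximal deficiency goes down, once that subset is deleted. The two ingredients are old, and we reprove them: an inequality from \cite[Lemma 1.9.3]{Ku11}, and ``Tarsi's Lemma'' (\cite{AL86}, generalised in \cite{Ku11}), for which we use the standard matching argument.

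\subsection{Overview and main results}

\textbf{Section \ref{sec:prelim}} contains the definitions. In \textbf{Section \ref{sec:sat}} we prove the repair theorem (Lemma \ref{lem:repair}) and derive a satisfiability algorithm. In \textbf{Section \ref{sec:aut}} we prove Kullmann's theorem (Theorem \ref{thm:main}). These two sections are the whole proof.

\textbf{Section \ref{sec:fpt}} is not needed for that proof. It gives a direct branching algorithm for satisfiability of generalised clause-sets, and concludes that computing a maximal autarky is fixed-parameter tractable in $\delta^*(F)$ (Corollary \ref{cor:fpt}). These are the second and third questions of \cite[Subsection 1.12.1]{Ku11}. The latter is still listed as open in \cite{KM15}, even for boolean variables, and we know of no later solution. Remaining problems are stated in \textbf{Section \ref{sec:open}}.

\section{Preliminaries}
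\label{sec:prelim}

\subsection{Generalised multi-clause-sets and autarkies}
\label{sec:prelimcls}

Each variable $v$ has a finite non-empty domain $D_v$. A \textbf{literal} is a pair $(v,\ve)$ with $\ve \in D_v$, and a \textbf{clause} is a finite set of literals on distinct variables. A \textbf{multi-clause-set} $F$ is a finite family of clauses, with repetitions allowed. We treat the occurrences of a clause as distinct elements throughout. So subsets, unions and intersections refer to occurrences, and clauses which become equal are not merged. We write $\var(F)$ for the set of variables, $n(F)$ for their number, $c(F)$ for the number of clauses, and $\ell(F)$ for the number of literal occurrences. The input size is $\size{F} := c(F) + \ell(F) + \sum_{v \in \var(F)} \abs{D_v}$.\footnote{In \cite[Section 1.7]{Ku11} each domain has at most one value not occurring in $F$. Then $\size{F} \le 4\ell(F) + \delta^*(F)$, so our bounds may be read as bounds in $\ell(F)$.}

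A \textbf{partial assignment} $\vp$ gives a value $\vp(v) \in D_v$ to each $v$ in a finite set $\var(\vp)$. It is \textbf{total} for $F$ if $\var(\vp) = \var(F)$. For $v \in \var(\vp)$ the literal $(v,\ve)$ is \textbf{true} if $\vp(v) \ne \ve$, and \textbf{false} otherwise. A clause is \textbf{satisfied} if it has a true literal, and \textbf{touched} if it has a variable in $\var(\vp)$. Deleting the satisfied clauses and the false literals from $F$ gives $\vp * F$. We call $F$ \textbf{minimally unsatisfiable} if it is unsatisfiable and all its proper subsets are satisfiable.

An \textbf{autarky} for $F$ is a partial assignment $\vp$ with $\var(\vp) \sse \var(F)$ which satisfies all clauses it touches. If only the empty assignment is an autarky, then $F$ is \textbf{lean}. The \textbf{lean kernel} $\na(F)$ is the largest lean subset of $F$. An autarky is \textbf{maximal} if it assigns every variable which is assigned by any autarky for $F$.

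A maximal autarky $\vp$ solves all our tasks. It is non-trivial (that is, non-empty) iff $F$ has a non-trivial autarky, and $\vp * F = \na(F)$. Indeed, $\vp * F$ contains every lean $L \sse F$, because $\vp$ restricted to $\var(L)$ is an autarky for $L$. And $\vp * F$ is lean, because a non-trivial autarky for it would extend $\vp$ to a larger autarky for $F$.

\subsection{Deficiency and matchings}

The \textbf{deficiency} and the \textbf{maximal deficiency} of $F$ are
\[
  \delta(F) := c(F) - \wn(F), \qquad \delta^*(F) := \max_{G \sse F} \delta(G) \ge 0,
\]
where $\wn(F) := \sum_{v \in \var(F)} (\abs{D_v} - 1)$.

A \textbf{matching} for $F$ is a set of pairs $(C,v)$ with $C \in F$ and $v \in \var(C)$, such that each clause lies in at most one pair and each variable $v$ in at most $\abs{D_v} - 1$ pairs. Up to the naming of copies, this is an ordinary matching in the bipartite graph which joins each clause to $\abs{D_v} - 1$ copies of each of its variables $v$. In that graph a set $G$ of clauses has $\wn(G)$ neighbours.

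We use only the following outside facts (see \cite[Chapter 1]{LP86}). In a bipartite graph with sides $A$ and $B$, a maximum matching can be found in polynomial time. It leaves exactly $\max_{S \sse A} (\abs{S} - \abs{\Gamma(S)})$ vertices of $A$ uncovered, where $\Gamma(S)$ is the set of neighbours of $S$. Thus \emph{a maximum matching for $F$ leaves exactly $\delta^*(F)$ clauses unmatched}, and $\delta^*(F)$ is computable in polynomial time.

Given a matching, a value $\ve \in D_v$ is \textbf{free} for $v$ if no clause matched to $v$ contains $(v,\ve)$. Every variable has a free value, and choosing one for each variable satisfies all matched clauses. In particular, \emph{if $\delta^*(F) = 0$, then $F$ is satisfiable, and a satisfying assignment can be found in polynomial time}.

\section{Satisfiability via one exchange}
\label{sec:sat}

Consider a total assignment $\vp$ for $F$. We call a pair $(C,v)$ \textbf{true} or \textbf{false} according to the literal of $C$ on $v$. A \textbf{flip} changes the value of one variable. It is \textbf{conservative} if all satisfied clauses stay satisfied.

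\begin{lem}\label{lem:repair}
  Consider a generalised multi-clause-set $F$. Any total assignment can be changed, by at most $n(F)$ conservative flips, into one for which some maximum matching has only true pairs. The flips and the matching are computable in polynomial time.
\end{lem}
\begin{proof}
  Fix a maximum matching $M$; ``free'' always refers to $M$. As long as some variable has a non-free value and can be flipped conservatively to a free value, perform such a flip. No variable is flipped twice. Let $\vp$ be the resulting assignment.

  Consider a variable $v$ lying in $b \ge 1$ false pairs of $M$. The clauses of these $b$ pairs all contain the same literal $(v,\vp(v))$. So $\vp(v)$ is not free, and the at most $\abs{D_v} - 1$ clauses matched to $v$ use at most $\abs{D_v} - b$ values of $v$. Hence $v$ has at least $b$ free values. For each free value $\ve$ the flip to $\ve$ is not conservative, so there is a clause $C_{v,\ve}$ whose only true literal is $(v,\ve)$. Replace the $b$ false pairs at $v$ by $b$ of the pairs $(C_{v,\ve}, v)$. Do this for all such $v$ simultaneously.

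  Now all pairs are true, and each variable lies in as many pairs as before. It remains to see that no clause is used twice. The clauses $C_{v,\ve}$ are distinct, since each determines its only true literal. And none of them lies in a true pair of $M$: that pair would have to be $(C_{v,\ve}, v)$, whereas $\ve$ is free for $v$.
\end{proof}

A partial assignment can first be extended arbitrarily to $\var(F)$, which loses no satisfied clause. So Lemma \ref{lem:repair} contains Theorem 1.8.4 of \cite{Ku11}. As there, a satisfiability algorithm follows.

\begin{corol}\label{cor:sat}
  For a generalised multi-clause-set $F$ with $\delta^*(F) \le k$ we can decide satisfiability, and find a satisfying assignment if there is one, in time $\size{F}^{k + O(1)}$.
\end{corol}
\begin{proof}
  Try all partial assignments $\rho$ to at most $k$ variables of $F$. If $\delta^*(\rho * F) = 0$, then we find a satisfying assignment for $\rho * F$, and together with $\rho$ it satisfies $F$.

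  We show that some $\rho$ succeeds if $F$ is satisfiable. By Lemma \ref{lem:repair} there are a satisfying assignment $\vp$ and a maximum matching with only true pairs. Choose a true literal in each of the at most $k$ unmatched clauses, and let $\rho$ be the restriction of $\vp$ to the variables of these literals. A clause not satisfied by $\rho$ is matched. Its partner is not assigned by $\rho$, because the pair is true. So the matching covers all clauses of $\rho * F$, that is, $\delta^*(\rho * F) = 0$.
\end{proof}

\section{Finding autarkies by crossing out variables}
\label{sec:aut}

For $H \sse F$ we obtain $F/H$ from $F$ by deleting the clauses of $H$ and crossing out, in the other clauses, all literals on variables of $H$. Empty clauses are kept. Thus $\var(F/H) = \var(F) \sm \var(H)$.

If $G \sse F \sm H$ becomes $G' \sse F/H$, then $\var(H \cup G)$ is the disjoint union of $\var(H)$ and $\var(G')$, and so $\delta(H) + \delta(G') = \delta(H \cup G) \le \delta^*(F)$. Hence
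\begin{equation}\label{eq:quot}
  \delta^*(F/H) \le \delta^*(F) - \delta(H).
\end{equation}

\begin{lem}\label{lem:tight}
  If $T \sse F$ and $\delta(T) = \delta^*(F)$, then every total satisfying assignment for $T$ can be extended in polynomial time to one for $F$.
\end{lem}
\begin{proof}
  By \eqref{eq:quot} we have $\delta^*(F/T) = 0$. So we can satisfy $F/T$, and this uses no variable of $T$.
\end{proof}

\begin{lem}\label{lem:cross}
  Consider a generalised multi-clause-set $F$ and a minimally unsatisfiable $H \sse F$. Then $F/H$ has the same autarkies as $F$, and $\delta^*(F/H) < \delta^*(F)$.
\end{lem}
\begin{proof}
  Suppose an autarky $\vp$ for $F$ touches a clause of $H$. The untouched clauses of $H$ form a proper subset, so they can be satisfied, and they have no variable in $\var(\vp)$. Together with $\vp$ this satisfies $H$, a contradiction. So autarkies for $F$ assign only variables of $F/H$. For such assignments the autarky conditions for $F$ and for $F/H$ are the same.

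  For the second assertion, by \eqref{eq:quot} it suffices to show $\delta(H) \ge 1$. Choose $T \sse H$ with $\delta(T) = \delta^*(H)$. By Lemma \ref{lem:tight}, applied to $H$, the set $T$ is unsatisfiable, and so $T = H$. Thus $\delta(H) = \delta^*(H)$, which is not $0$ since $H$ is unsatisfiable.
\end{proof}

\begin{thm}\label{thm:main}
  Let $k$ be a constant. For a generalised multi-clause-set $F$ with $\delta^*(F) \le k$ we can compute a maximal autarky in polynomial time. In particular we obtain a non-trivial autarky if there is one, and the lean kernel $\na(F)$. The procedure is:
  \begin{enumerate}
  \item While $F$ is unsatisfiable, find a minimally unsatisfiable $H \sse F$ and replace $F$ by $F/H$.
  \item Output a total satisfying assignment for the final $F$.
  \end{enumerate}
\end{thm}
\begin{proof}
  By Lemma \ref{lem:cross} each round lowers $\delta^*$ and preserves the set of autarkies. So there are at most $\delta^*(F)$ rounds. The output is an autarky for the final $F$ and assigns all its variables. It is therefore a maximal autarky for the final $F$, and hence for the input.

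  To find $H$, pass once through the clauses, deleting each clause whose deletion leaves an unsatisfiable set. Altogether we solve at most $(\delta^*(F) + 1)(c(F) + 1)$ satisfiability problems. Each has size at most $\size{F}$ and maximal deficiency at most $k$, since passing to a subset does not increase $\delta^*$. So Corollary \ref{cor:sat} applies to all of them.
\end{proof}

This completes the proof of Kullmann's theorem.\footnote{The statement in \cite{Ku11} names a different procedure: try every $\rho$ with at most $\delta^*(F)$ variables (the empty one should be included), and combine it with a matching autarky $\psi$ reducing $\rho * F$ to its matching lean kernel. Its correctness can also be read off here. Take $\rho$ as in the proof of Corollary \ref{cor:sat} for the final instance of our loop. Then $\rho * F$ consists of $\na(F)$ and of clauses matched to variables outside $\var(\na(F))$. So its matching lean kernel is $\na(F)$, and $\rho \cup \psi$ is an autarky for $F$ leaving $\na(F)$.}

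\section{Fixed-parameter tractability}
\label{sec:fpt}

In the proof of Theorem \ref{thm:main} the exponent depends on $k$ only through Corollary \ref{cor:sat}. We now replace that corollary.

\begin{thm}\label{thm:fptsat}
  For a generalised multi-clause-set $F$ we can decide satisfiability, and find a satisfying assignment if there is one, in time $2^{\delta^*(F)} \cdot \size{F}^{O(1)}$.
\end{thm}

Since $\delta^*(F) \le c(F)$, the procedure of Theorem \ref{thm:main} makes only polynomially many calls to this algorithm, whatever $k$ is. Thus:

\begin{corol}\label{cor:fpt}
  A maximal autarky and the lean kernel of a generalised multi-clause-set $F$ are computable in time $2^{\delta^*(F)} \cdot \size{F}^{O(1)}$.
\end{corol}

The running time in Theorem \ref{thm:fptsat} is known for satisfiability decision, even with an explicit polynomial (\cite{Sz04} and \cite[Theorem 2.3.5]{Ku11}). Our proof follows the plan of \cite{Sz04}: reduce by matchings, eliminate rarely occurring variables, then split. It differs in choosing the splitting variable by a maximality argument, and in splitting as ``$v \ne \ve$ or $v \ne \ve'$''. This works for all domain sizes, with no translation to the boolean case.

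\subsection{Reduction and splitting}

Call a literal \textbf{heavy} if it occurs in at least two clauses. For $v \in \var(F)$ we obtain $\DP_v(F)$ by Davis--Putnam resolution, as follows. Delete the clauses containing $v$. For every choice of \emph{parents} $C_\ve \in F$ with $(v,\ve) \in C_\ve$, one for each $\ve \in D_v$, add the \emph{resolvent} $\bigcup_{\ve} (C_\ve \sm \{(v,\ve)\})$, provided it is a clause.

An assignment to $\var(F) \sm \{v\}$ falsifies some resolvent iff every value of $v$ would complete it to an assignment falsifying a clause containing $v$. So $F$ and $\DP_v(F)$ are satisfiability-equivalent, and a satisfying assignment is carried back by trying the values of $v$.

\begin{lem}\label{lem:dp}
  If $v \in \var(F)$ has at most one heavy literal, then $\DP_v(F)$ is computable in polynomial time, $c(\DP_v(F)) \le c(F)$, and $\delta^*(\DP_v(F)) \le \delta^*(F)$.
\end{lem}
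\begin{proof}
  If some value of $v$ does not occur, then $\DP_v(F) \sse F$. Otherwise there is $\ve_0 \in D_v$ such that every other literal on $v$ occurs exactly once. All resolvents share these $\abs{D_v} - 1$ parents, and each has its own parent containing $(v,\ve_0)$. This gives the first two assertions.

  A subset of $\DP_v(F)$ without resolvents is a subset of $F$. In any other subset replace the resolvents by their parents. We get a subset of $F$ with $\abs{D_v} - 1$ more clauses and with $v$ as the only additional variable. So its deficiency is the same.
\end{proof}

For a literal $x = (v,\ve)$ with $\abs{D_v} \ge 2$, we obtain $F|x$ by deleting the clauses containing $x$ and removing $\ve$ from the domain of $v$. Satisfying $F|x$ amounts to satisfying $F$ with $x$ true. Below, $\delta$ applied to subsets of $F$ refers to the original domains. For $G, H \sse F$ we have
\begin{equation}\label{eq:super}
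  \delta(G \cup H) + \delta(G \cap H) \ge \delta(G) + \delta(H),
\end{equation}
because $\var(G \cup H) = \var(G) \cup \var(H)$ and $\var(G \cap H) \sse \var(G) \cap \var(H)$.

\begin{lem}\label{lem:split}
  Assume that $\var(F) \ne \emptyset$, that all domains have at least two values, and that every proper subset of $F$ has deficiency less than $k := \delta(F)$. Then there is $v \in \var(F)$ with $\delta^*(F|x) < k$ for every heavy literal $x$ on $v$.
\end{lem}
\begin{proof}
  Call $G \sse F$ \emph{critical} if it omits at least two clauses and $\delta(G) \ge k - 1$. A critical set misses a variable of $F$, since otherwise its deficiency would be at most $k - 2$. If there are critical sets, choose an inclusion-maximal one, $G$, and $v \in \var(F) \sm \var(G)$. Otherwise choose any $v \in \var(F)$.

  Suppose that $x$ is a heavy literal on $v$, and that some $H \sse F|x$ has deficiency at least $k$ with respect to the reduced domain. As a subset of $F$, the set $H$ omits the clauses containing $x$, so $\delta(H) \le k - 1$. Reducing the domain raises the deficiency of $H$ by $1$ if $v \in \var(H)$, and by $0$ otherwise. Hence $v \in \var(H)$ and $H$ is critical. In particular $G$ was chosen.

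  Since $\delta(G \cap H) \le k - 1$, inequality \eqref{eq:super} gives $\delta(G \cup H) \ge k - 1$. Neither $G$ nor $H$ has a clause containing $x$, so $G \cup H$ is critical. But it contains the variable $v$, contradicting the maximality of $G$.
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem \ref{thm:fptsat}]
  Proceed recursively as follows.
  \begin{enumerate}
  \item If $\var(F) = \emptyset$, then $F$ is satisfiable iff it has no clause.
  \item Otherwise delete clauses one at a time, as long as this is possible without lowering $\delta^*$. All proper subsets of the remaining set $T$ have deficiency less than $\delta^*(F)$, and so $\delta(T) = \delta^*(F)$. If $T \ne F$, solve $T$; this suffices by Lemma \ref{lem:tight}.
  \item Otherwise, if some $v \in \var(F)$ has at most one heavy literal, solve $\DP_v(F)$.
  \item Otherwise every variable has two heavy literals, and Lemma \ref{lem:split} applies. So by trying all candidates we find distinct heavy literals $x, y$ on the same variable with $\delta^*(F|x), \delta^*(F|y) < \delta^*(F)$. Solve $F|x$ and $F|y$. This suffices, since every total assignment makes $x$ or $y$ true.
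  \end{enumerate}
  Each recursive call lowers $c + n$, and increases none of $c$, $n$, $\delta^*$ and the domain sizes (for Step 3 see Lemma \ref{lem:dp}). So the depth is at most $c(F) + n(F)$, and the work at each node is polynomial in $\size{F}$, including the carrying back of satisfying assignments. Only Step 4 branches, and it lowers $\delta^*$ in both branches. Thus there are at most $2^{\delta^*(F)}$ leaves.
\end{proof}

\section{Conclusion and open problems}
\label{sec:open}

For clause-sets of given maximal deficiency, finding a maximal autarky is no harder than finding a satisfying assignment, up to a polynomial factor. The reason is Lemma \ref{lem:cross}. We leave two questions open.
\begin{enumerate}
\item We made no attempt to optimise the polynomial in Corollary \ref{cor:fpt}. Can a maximal autarky be found within the time bound known for one satisfiability test?
\item The first question of \cite[Subsection 1.12.1]{Ku11} asks whether the repair theorem itself leads to a fixed-parameter algorithm. Section \ref{sec:fpt} does not use Lemma \ref{lem:repair}, and so does not settle this.
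\end{enumerate}

\end{document}
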